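\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\fod}{\mathfrak{d}}
\newcommand{\fog}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Quivers and curves via a single loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Arg\"uz--Bousseau correspondence between quiver Donaldson--Thomas invariants and punctured Gromov--Witten invariants of cluster varieties. Starting from the wall-crossing formula and the Arg\"uz--Gross theorem, we match the two sides by one induction, whose step consists in going around a parallelogram. No intermediate scattering diagram is needed. The argument also corrects a divisibility factor in the original statement.
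\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Two rather different counting problems obey the same wall-crossing formula. One is the enumeration of stable objects in a 3-Calabi--Yau category, which produces Donaldson--Thomas (DT) invariants \cite{JS,KS08}. The other is the enumeration of rational curves in a log Calabi--Yau pair, which produces the punctured Gromov--Witten (GW) invariants used to construct mirrors \cite{ACGS,GS}. Arg\"uz and Bousseau \cite{AB} turned this parallel into an equality, for quivers with trivial attractor invariants and holomorphic symplectic cluster varieties of any dimension. The purpose of this note is to prove that equality more directly.

\subsection{Background and main result}

\subsubsection{Quiver DT invariants}
Let $(Q,W)$ be a quiver with potential. The lattice $N_Q=\bigoplus_{i\in Q_0}\ZZ s_i$ on its vertices carries a skew-symmetric form $\omega_Q$, and we put $I=\{i\in Q_0\mid s_i\notin\ker\omega_Q\}$. A dimension vector $\gamma$ and a general stability parameter $\theta\in\gamma^\perp$ determine a rational DT invariant $\Om^{+,\theta}_\gamma$, see \S\ref{sec_dt}. We assume throughout that
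\begin{equation}\label{eq_loops}
\text{each vertex in $I$ carries an even number of loops,}
\end{equation}
for instance none. This convention is tacit in \cite[\S1.3]{AB}, and the correspondence is false without it, see \S\ref{sec_loop}.

\subsubsection{Punctured Gromov--Witten invariants}
A symplectic seed $\mathbf s=(N,(e_i)_{i\in I},\omega)$ gives rise to a cluster variety. It is compactified by a log Calabi--Yau pair $(X,D)$, a blow-up of a toric variety with fan in $M_\RR=\Hom(N,\RR)$. A wall type $\tau$ and a curve class $\beta$ determine a punctured GW invariant $N^{(X,D)}_{\tau,\beta}$ and a positive integer $k_\tau$. These are recalled in \S\ref{sec_gw}, together with the set of wall types $\cT^x_\gamma$ and the class $\beta^x_\gamma$ attached to $\gamma$ and a point $x\in M_\RR$.

\subsubsection{Main result}
A \emph{compatibility map} between $Q$ and $\mathbf s$ is a homomorphism $\psi\colon N_Q\to N$ with finite cokernel such that $\psi(s_i)=e_i$ for $i\in I$ and $\psi^*\omega=\omega_Q$. Its dual is denoted by $\psi^\vee$. We write $|n|$ for the divisibility of a lattice vector, with $|0|=0$. A statement holds for \emph{general} $x$ in a hyperplane of $M_\RR$ if it holds outside finitely many proper subspaces of that hyperplane.

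\begin{theorem}\label{thm_main}
Let $(Q,W)$ have trivial attractor DT invariants. Let $(X,D)$ be a compactification, as in \S\ref{sec_cluster}, of the cluster variety of a symplectic seed $\mathbf s$, and let $\psi$ be a compatibility map between $Q$ and $\mathbf s$. Let $\gamma\notin\ker\omega_Q$ be a dimension vector which is not a multiple of any $s_i$. Then, for general $x\in\psi(\gamma)^\perp$ and $\theta=\psi^\vee(x)$,
\begin{equation}\label{eq_main}
\Om^{+,\theta}_\gamma=\frac{1}{|\psi(\gamma)|}\sum_{\tau\in\cT^x_\gamma}k_\tau\,N^{(X,D)}_{\tau,\beta^x_\gamma}\,.
\end{equation}
\end{theorem}

This is \cite[Thm 0.1]{AB} with one correction: the denominator printed there is $|\gamma|$. The correction is necessary. In \S\ref{sec_kronecker} we give an example, meeting all the hypotheses of \cite{AB}, in which the printed formula reads $2=4$. By \eqref{eq_main}, the printed formula holds exactly when $|\psi(\gamma)|=|\gamma|$ or $\Om^{+,\theta}_\gamma=0$. The discrepancy arises because wall-crossing automorphisms are normalized by primitive normal vectors, and $\psi$ need not preserve primitivity.

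We quote two results, one for each side of \eqref{eq_main}: the wall-crossing formula (Theorem \ref{thm_wc}) and the theorem of Arg\"uz--Gross on blow-ups of toric varieties (Theorem \ref{thm_ag}). They are also the starting points of \cite{AB}, where they are linked as follows. The stability scattering diagram is stripped of its central walls and identified with the cluster scattering diagram by a first uniqueness theorem. A pull-back of scattering diagrams along $\psi^\vee$ is then constructed, its consistency is addressed, and the result is identified with the Arg\"uz--Gross diagram by a second uniqueness theorem.

We replace this chain by Lemma \ref{lem_unique}. A thin parallelogram along the attractor flow of $\gamma$ meets terms of degree $\gamma$ only twice: at $x$, and near the attractor direction, where both sides are known. It therefore expresses both sides, by the same formula, through smaller dimension vectors. The whole comparison is in \S\ref{sec_proof}. It involves only finitely many hyperplanes and uses no result of \cite{AB}.

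\subsection{Related works}

\subsubsection*{The tropical vertex}
For surfaces, the correspondence originates in work of Gross--Pandharipande--Siebert \cite{GPS} and Gross--Pandharipande \cite{GP}, and was extended by Reineke--Weist \cite{RW} and Bousseau \cite{Bou}. Its formulation in arbitrary dimension, and the idea of deducing it from wall-crossing and \cite{AG}, are due to Arg\"uz--Bousseau \cite{AB}, who had compared cluster and canonical scattering diagrams in \cite{ABcluster}. For a recent application, see \cite{A}.

\subsubsection*{Attractor flow}
The principle that wall-crossing data are determined by their attractor values is due, in this setting, to Kontsevich--Soibelman \cite{KS14}. It underlies the uniqueness theorems \cite[Thm 1.21]{GHKK} and \cite[Thm 5.6]{AG}, as well as the flow tree formula \cite{AP,ABflow}. Lemma \ref{lem_unique} is a form of this principle, proved here without flow trees or any local study of intersections of walls. The telescoping product in Lemma \ref{lem_dt} also comes from \cite{KS14}, see \cite[\S3.4]{Br}. We apply it directly in $M_\RR$, which is what makes a pull-back unnecessary.

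\section{Donaldson--Thomas invariants of quivers}\label{sec_dt}

\subsection{Quiver DT invariants}
We follow the conventions of \cite{AB}. If $Q$ has $a_{ij}$ arrows from $i$ to $j$, then $\omega_Q(s_i,s_j)=a_{ij}-a_{ji}$. Put $M_{Q,\RR}=\Hom(N_Q,\RR)$, and let $\delta\in\NN^{Q_0}\setminus\{0\}$. A parameter $\theta\in\delta^\perp\subset M_{Q,\RR}$ is \emph{$\delta$-general} if the only lattice vectors it annihilates are proportional to $\delta$. Such parameters are dense in $\delta^\perp$.

For $\delta$-general $\theta$, consider the moduli space of representations of dimension $\delta$ all of whose subrepresentations $V'$ satisfy $\theta(\dim V')\le0$. The integer $\Omega^{+,\theta}_\delta$ is its Euler characteristic with coefficients in the vanishing cycles $\phi_{\mathrm{Tr}(W)}(IC)$, where $IC$ is generically the constant sheaf in degree $0$. It is zero if there is no stable representation. One sets
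\[
\Om^{+,\theta}_\delta=\sum_{\delta=\ell\epsilon,\ \ell\ge1}\frac{\kappa(\epsilon)^{\ell-1}}{\ell^2}\,\Omega^{+,\theta}_\epsilon\,,
\qquad \kappa(\epsilon)=(-1)^{\sum_i\epsilon_i^2-\sum_{i,j}a_{ij}\epsilon_i\epsilon_j}\,.
\]
If $\theta\in\delta^\perp$ is not $\delta$-general, $\Om^{+,\theta}_\delta$ denotes the common value at all nearby $\delta$-general parameters, when there is one. Lemma \ref{lem_dt} shows that there is one in the situation of Theorem \ref{thm_main}.

\subsection{Attractor DT invariants}
The attractor invariant $\Omega^{+,\star}_\delta$ is the value of $\Omega^{+,\theta}_\delta$ for $\delta$-general $\theta$ near $\iota_\delta\omega_Q=\omega_Q(\delta,-)$. The attractor invariants are \emph{trivial} if $\Omega^{+,\star}_{s_i}=1$ for $i\in I$, and $\Omega^{+,\star}_\delta=0$ for every other $\delta\notin\ker\omega_Q$.

By \eqref{eq_loops}, $\kappa(s_i)=-1$ for $i\in I$. So if the attractor invariants are trivial and $\delta\notin\ker\omega_Q$, then
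\begin{equation}\label{eq_attractor}
\Om^{+,\theta}_\delta=
\begin{cases}
(-1)^{\ell-1}/\ell^2&\text{if }\delta=\ell s_i\,,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
for all $\delta$-general $\theta$ in some open cone containing $\iota_\delta\omega_Q$. Here an \emph{open cone} is an open set stable under positive scaling.

\subsection{The wall-crossing formula}
Fix a dimension vector $\gamma$, and let $\Gamma$ be the finite set of non-zero $\delta\in\NN^{Q_0}$ with $\delta\le\gamma$ componentwise. Define a nilpotent Lie algebra by
\[
\fog=\bigoplus_{\delta\in\Gamma}\QQ\,\xi_\delta\,,\qquad[\xi_\delta,\xi_\epsilon]=\omega_Q(\epsilon,\delta)\,\xi_{\delta+\epsilon}\,,
\]
where $\xi_\delta=0$ for $\delta\notin\Gamma$. Any $\theta\in M_{Q,\RR}$ splits $\fog$ into three subalgebras $\fog^\theta_+$, $\fog^\theta_0$, $\fog^\theta_-$, according to the sign of $\theta(\delta)$. By induction on the degree, every $g\in\exp\fog$ has a unique factorization
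\[
g=g^\theta_+\,g^\theta_0\,g^\theta_-\,,\qquad g^\theta_\bullet\in\exp\fog^\theta_\bullet\,.
\]

\begin{theorem}[Wall-crossing formula \cite{JS,KS08,DM}]\label{thm_wc}
There is an element $g\in\exp\fog$ such that, for every $\delta\in\Gamma$ and every $\delta$-general $\theta$, the coefficient of $\xi_\delta$ in $\log g^\theta_0$ is $\Om^{+,\theta}_\delta$.
\end{theorem}

The element $g$ counts all representations, and its factorization reflects the Harder--Narasimhan filtration. For this way of stating the formula, see \cite[\S3]{Br} and \cite[\S3.5]{MP}. The sign $(-1)^{\omega_Q}$ often found in the bracket has been removed by rescaling the generators and the invariants by $-\kappa(\delta)$.

\section{Punctured Gromov--Witten invariants of cluster varieties}\label{sec_gw}

\subsection{Cluster varieties}\label{sec_cluster}
A \emph{symplectic seed} consists of a lattice $N$ of rank $d$, vectors $e_i\in N$ for $i\in I$, and an integral skew-symmetric form $\omega$ with zero kernel. Let $M=\Hom(N,\ZZ)$ and $v_i=\omega(e_i,-)\in M$. Take a smooth projective toric variety $X_\Sigma$ whose fan $\Sigma$ in $M_\RR$ contains the rays $\RR_{\ge0}v_i$, with corresponding divisors $\overline D_i$. Let $H_i\subset\overline D_i$ be the closure of $\{1+\lambda_iz^{e_i}=0\}$, where $\lambda_i\in\CC^*$. Let $\mathrm{Bl}\colon X\to X_\Sigma$ be the blow-up of $\bigcup_iH_i$, and $D$ the strict transform of the toric boundary.

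As in \cite[\S2.1]{AB}, we require that the $v_i$ be primitive, that the $H_i$ be smooth and pairwise disjoint, and that $D$ have simple normal crossings. Then the $e_i$ are primitive too. The cluster variety is $X\setminus D$. We write $\cE_i$ for the exceptional divisor over $H_i$, and $E_i$ for the class of a fiber of $\cE_i\to H_i$.

We need one toric computation (compare \cite[Lemma 4.3]{ABcluster}).

\begin{lemma}\label{lem_toric}
The function $e_i$ does not change sign on any cone of $\Sigma$ containing $v_i$, and $H_i$ is transverse to the toric strata of $\overline D_i$. If $C_\rho\subset\overline D_i$ is the curve of a codimension one cone $\rho\ni v_i$, then $H_i\cdot C_\rho$ is $1$ if $\rho\subset e_i^\perp$, and $0$ otherwise.
\end{lemma}

\begin{proof}
No torus fixed point lies on $H_i$. Otherwise the other $d-1$ toric divisors through it would have strict transforms meeting in a singular curve, the union of a coordinate axis and an exceptional fiber. In the chart of $\overline D_i$ given by a maximal cone $\sigma\ni v_i$, write $z^{e_i}=p/p'$ with $p,p'$ coprime monomials. Since $H_i=\{p'+\lambda_ip=0\}$ misses the origin, $p=1$ or $p'=1$. Hence $e_i$ does not change sign on $\sigma$, and $z^{e_i}\colon\overline D_i\to\PP^1$ is a toric morphism. Its fiber $H_i$ lies over a point of $\CC^*$, so is transverse to the strata. On $C_\rho$ the morphism is constant unless $\rho\subset e_i^\perp$, in which case it has degree $|e_i|=1$.
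\end{proof}

\subsection{Punctured Gromov--Witten invariants}
We identify the tropicalization of $(X,D)$ with $(M_\RR,\Sigma)$, cone by cone. A \emph{wall type} $\tau$ \cite[\S3]{GS} is a realizable, balanced type of genus zero tropical map with one leg, which moves in a family of dimension $d-2$ while its leg sweeps out a cone $\fod_\tau$ of dimension $d-1$. Let $u_\tau\in M$ be the contact order of the leg. The universal leg maps to $\fod_\tau$, and $k_\tau$ is the index of the induced map of tangent lattices. For $\beta\in N_1(X)$, the invariant $N^{(X,D)}_{\tau,\beta}$ is the virtual degree of the moduli space of punctured maps of class $\beta$ marked by $\tau$.

For $\delta\in\NN^I$ put $v_\delta=\sum_i\delta_iv_i$. Let $\sigma_x$ be the smallest cone of $\Sigma$ containing $x\in M_\RR$, and let $m_j$ be its primitive generators. Suppose that $v_\delta$ lies in the span of $\sigma_x$, as it does for general $x$ in a hyperplane containing $v_\delta$. There is then a unique relation $\sum_i\delta_iv_i+\sum_jr_jm_j=0$. Like any relation among ray generators, it defines a class $\overline\beta\in N_1(X_\Sigma)$, whose degrees on the toric divisors are its coefficients. Set
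\[
\beta^x_\delta=\mathrm{Bl}^*\overline\beta-\sum_i\delta_iE_i\,,\qquad
\cT^x_\delta=\{\tau\mid x\in\fod_\tau,\ u_\tau=-v_\delta\}\,.
\]
Note that
\begin{equation}\label{eq_classes}
\beta^x_\delta\cdot\cE_i=\delta_i\ge0\,,\qquad E_i\cdot\cE_i=-1\,.
\end{equation}
If $\gamma$ is not supported on $I$, the sum in \eqref{eq_main} is understood to be empty.

\subsection{The Arg\"uz--Gross theorem}
Introduce variables $t_i$, and put $t^\delta=\prod_it_i^{\delta_i}$ and $y^\delta=t^\delta z^{v_\delta}$. A \emph{wall} is a pair $(\fod,f_\fod)$, where $\fod\subset M_\RR$ is a rational polyhedral cone of codimension one, and $f_\fod\in1+y^\delta\CC[\![y^\delta]\!]$ for some $\delta\in\NN^I$ with $v_\delta$ non-zero and tangent to $\fod$. It is \emph{incoming} if $v_\delta\in\fod$. A path crossing it acts by $z^m\mapsto f_\fod^{\langle n,m\rangle}z^m$, where $n\in N$ is the primitive normal to $\fod$ which is positive just before the crossing.

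\begin{theorem}[{\cite[Thms 5.6 and 6.1]{AG}}]\label{thm_ag}
There is a set of walls $\foD$, of which only finitely many are non-trivial modulo any power of the ideal $(t_i)_{i\in I}$, with the following properties.
\begin{itemize}
\item[(i)] The incoming walls are the $(\rho,(1+t_iz^{v_i})^{H_i\cdot C_\rho})$, for $i\in I$ and $\rho\ni v_i$ a codimension one cone of $\Sigma$.
\item[(ii)] To any finite order, the crossings along a loop compose to the identity, later crossings being written on the left. The loop is assumed transverse to the walls, and disjoint from their boundaries and from their intersections of codimension at least two.
\item[(iii)] Let $\widetilde f_\fod$ be obtained from $f_\fod$ by substituting $t_iz^{v_i}\mapsto q^{E_i}z^{-v_i}$ if the wall is incoming, and $y^\delta\mapsto q^{\beta^x_\delta}z^{v_\delta}$ if it is not. Then
\[
\sum_{\fod\ni x}\log\widetilde f_\fod=\sum_\beta\ \sum_{\tau:\,x\in\fod_\tau}k_\tau N^{(X,D)}_{\tau,\beta}\,q^\beta z^{-u_\tau}\,,
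\]
in the sense that, for each $\beta$, the coefficients of $q^\beta$ agree for $x$ outside finitely many subspaces of codimension two.
\end{itemize}
\end{theorem}

\section{DT/punctured GW correspondence}\label{sec_proof}

We work under the hypotheses of Theorem \ref{thm_main}.

\subsection{Quiver and cluster compatibility}
Extend the notation $v_\delta$ and $y^\delta$ to $\delta\in\NN^{Q_0}$ by $v_\delta=\omega(\psi(\delta),-)$. Then $\psi^\vee(v_\delta)=\iota_\delta\omega_Q$. Since $\psi^\vee$ is injective and $\omega$ has zero kernel, the conditions $\psi(\delta)=0$, $v_\delta=0$ and $\delta\in\ker\omega_Q$ are equivalent.

All computations take place in the ring
\[
R=\CC[M][t_i\mid i\in Q_0]\big/(t_i^{\gamma_i+1}\mid i\in Q_0)\,.
\]
For $n\in N$, let $\partial_n$ be the derivation $t^\delta z^m\mapsto\langle n,m\rangle t^\delta z^m$ of $R$. Since $\partial_{\psi(\delta)}y^\epsilon=\omega_Q(\epsilon,\delta)y^\epsilon$, we have
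\[
[\,y^\delta\partial_{\psi(\delta)},\,y^\epsilon\partial_{\psi(\epsilon)}\,]=\omega_Q(\epsilon,\delta)\,y^{\delta+\epsilon}\partial_{\psi(\delta+\epsilon)}\,.
\]
So $\fog$, and hence $\exp\fog$, acts on $R$ through
\begin{equation}\label{eq_action}
\xi_\delta\longmapsto y^\delta\partial_{\psi(\delta)}\,.
\end{equation}

\subsection{The parallelogram argument}
Choose a finite set $\cL$ of rational hyperplanes in $M_\RR$ which contains $\psi(\delta)^\perp$ for all $\delta\in\Gamma$ with $\psi(\delta)\ne0$. Enlarge it so that each codimension one cone of $\Sigma$, and each wall of $\foD$ which is non-trivial in $R$, lies in a member of $\cL$, while each of their proper faces lies in two members. Let $P$ be the set of points $x$ lying on exactly one member $L_x$ of $\cL$.

A polygonal loop is \emph{generic} if it meets $\bigcup\cL$ only at points of $P$, none of which is a vertex. We denote these points by $x_1,\dots,x_r$, in order, and we let $n_j\in N$ be the primitive normal to $L_{x_j}$ which is positive just before the crossing.

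\begin{definition}
A family of functions $c_\delta\colon P\to\CC$, for $\delta\in\Gamma$, is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $c_\delta(x)=0$ unless $v_\delta\in L_x\setminus\{0\}$.
\item[(A2)] With $F(x)=\sum_\delta c_\delta(x)y^\delta$, every generic loop satisfies
\[
\exp\big(F(x_r)\partial_{n_r}\big)\circ\dots\circ\exp\big(F(x_1)\partial_{n_1}\big)=\mathrm{id}_R\,.
\]
\item[(A3)] If $v_\delta\ne0$, then for all $x\in P$ in some open cone containing $v_\delta$,
\[
c_\delta(x)=
\begin{cases}
(-1)^{\ell-1}/\ell&\text{if $\delta=\ell s_i$ with $i\in I$, and $x\in e_i^\perp$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_unique}
There is at most one admissible family.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be admissible. Assume by induction that $c_\epsilon=c'_\epsilon$ for all $\epsilon<\delta$, and put $\Delta=c_\delta-c'_\delta$ and $v=v_\delta$. The coefficient of $t^\delta$ in the product (A2) is $\sum_jc_\delta(x_j)z^v\partial_{n_j}$, plus terms involving only the $c_\epsilon$ with $\epsilon<\delta$. Subtracting the same expression for $c'$, we get
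\begin{equation}\label{eq_linear}
\sum_j\Delta(x_j)\,n_j=0\qquad\text{for every generic loop.}
\end{equation}

Let $x\in P$. To show that $\Delta(x)=0$, we may assume by (A1) that $v\in L_x\setminus\{0\}$. The line $x+\RR v$ is contained in $L_x$ and in no other member of $\cL$. So for large $T$ the point $x'=x+Tv$ belongs to $P$, and $\Delta(x')=0$ by (A3).

Consider the parallelogram with successive vertices
\[
x+w\,,\quad x-w\,,\quad x'-w\,,\quad x'+w\,,
\]
where $w\notin L_x$ is small. We choose $w$ so that the points $x\pm w$ avoid the finitely many proper subspaces $(L\cap L')+\RR v$, for $L\ne L'$ in $\cL$. The loop is then generic. Its short sides meet $\bigcup\cL$ only at $x$ and $x'$, with opposite normals $n$ and $-n$. Its long sides are parallel to $v$, so they cross only hyperplanes not containing $v$, where $\Delta$ vanishes by (A1). Thus \eqref{eq_linear} reads $(\Delta(x)-\Delta(x'))\,n=0$, and $\Delta(x)=0$.
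\end{proof}

\subsection{Two admissible families}
Let $g$ be as in Theorem \ref{thm_wc}. For $x\in P$, define $\alpha_\delta(x)$, $a_\delta(x)$ and $b_\delta(x)$ by
\begin{gather*}
\log g_0^{\psi^\vee(x)}=\sum_{\delta\in\Gamma}\alpha_\delta(x)\,\xi_\delta\,,\qquad a_\delta(x)=|\psi(\delta)|\,\alpha_\delta(x)\,,\\
\sum_{\fod\ni x}\log f_\fod=\sum_{\delta\in\Gamma}b_\delta(x)\,y^\delta\quad\text{in }R\,.
\end{gather*}

\begin{lemma}\label{lem_dt}
The family $a$ is admissible. Moreover, if $x\in P$ and $\theta=\psi^\vee(x)$ lies in $\delta^\perp$, then $\Om^{+,\theta}_\delta$ is defined and equals $\alpha_\delta(x)$.
\end{lemma}

\begin{proof}
Let $x\in P$, $\theta=\psi^\vee(x)$ and $L_x=n^\perp$, with $n$ primitive. If $\delta\in\Gamma$ and $\theta(\delta)=0$, then $\psi(\delta)\in\ZZ n$, by the choice of $\cL$. This gives (A1). It also shows that $\fog^\theta_0$ is abelian, since $\omega_Q=\psi^*\omega$.

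Let $\theta'\in M_{Q,\RR}$ be close to $\theta$, so that $\fog^\theta_\pm\subset\fog^{\theta'}_\pm$. Sorting the commuting terms $\alpha_\delta(x)\xi_\delta$ by the sign of $\theta'(\delta)$, write $g^\theta_0=h_+h_0h_-$. Then $g=(g^\theta_+h_+)\,h_0\,(h_-g^\theta_-)$ is the factorization of $g$ for $\theta'$, so
\begin{equation}\label{eq_nearby}
g^{\theta'}_0=h_0\,,\qquad g^{\theta'}_-=h_-\,g^\theta_-\,.
\end{equation}
If $\theta(\delta)=0$, the first equality and Theorem \ref{thm_wc} give $\alpha_\delta(x)=\Om^{+,\theta'}_\delta$ for all $\delta$-general $\theta'$ near $\theta$. This is the second assertion. Now (A3) follows from \eqref{eq_attractor}, because $\psi^\vee(v_\delta)=\iota_\delta\omega_Q$ and $|\psi(\ell s_i)|=\ell$.

For (A2), put $\Phi(u)=g_-^{\psi^\vee(u)}$. This depends only on the signs of the $\psi(\delta)$ at $u$, so it is constant on each component of $M_\RR\setminus\bigcup\cL$. Let $x^\pm$ be points near $x$ with $\pm\langle n,x^\pm\rangle>0$. The second equality in \eqref{eq_nearby} gives
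\[
\Phi(x^-)\Phi(x^+)^{-1}=\exp\Big(\sum_{\psi(\delta)\in\ZZ_{>0}n}\alpha_\delta(x)\xi_\delta-\sum_{\psi(\delta)\in\ZZ_{<0}n}\alpha_\delta(x)\xi_\delta\Big)\,.
\]
By \eqref{eq_action}, this element acts on $R$ as $\exp(\sum_\delta a_\delta(x)y^\delta\partial_n)$. Hence the product in (A2) telescopes to the identity.
\end{proof}

\begin{lemma}\label{lem_gw}
The family $b$ is admissible.
\end{lemma}

\begin{proof}
Condition (A1) holds by the definition of a wall. It implies $\partial_nF(x)=0$ for $L_x=n^\perp$, so that $\exp(F(x)\partial_n)$ sends $z^m$ to $\prod_{\fod\ni x}f_\fod^{\langle n,m\rangle}z^m$. Thus (A2) is Theorem \ref{thm_ag}(ii).

For (A3), remove from $M_\RR$ the cones of $\Sigma$, and the walls non-trivial in $R$, which do not contain $v_\delta$. What remains is an open cone containing $v_\delta$, on which only incoming walls contribute to $b_\delta$. Let $x\in P$ lie in it. By Theorem \ref{thm_ag}(i) and Lemma \ref{lem_toric}, $b_\delta(x)=0$ unless $\delta=\ell s_i$ with $i\in I$ and $x\in e_i^\perp$. In that case $v_i\in\sigma_x$, so $e_i$ does not change sign on $\sigma_x$. As $e_i$ vanishes at the relative interior point $x$, we get $\sigma_x\subset e_i^\perp$. Since $x\in P$, the cone $\sigma_x$ has codimension one, and it is the only such cone of $\Sigma$ through $x$. So $b_\delta(x)$ is the coefficient of $y^{\ell s_i}$ in $\log(1+y^{s_i})$, namely $(-1)^{\ell-1}/\ell$.
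\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A general $x\in\psi(\gamma)^\perp$ lies in $P$. By Lemmas \ref{lem_unique}, \ref{lem_dt} and \ref{lem_gw},
\[
|\psi(\gamma)|\,\Om^{+,\theta}_\gamma=a_\gamma(x)=b_\gamma(x)\,.
\]
If $\gamma$ is not supported on $I$, then $b_\gamma=0$ and we are done. Otherwise, take the coefficient of $q^{\beta^x_\gamma}z^{v_\gamma}$ in Theorem \ref{thm_ag}(iii). This is allowed for general $x$, since $\beta^x_\gamma$ takes finitely many values. On the right we get $\sum_{\tau\in\cT^x_\gamma}k_\tau N^{(X,D)}_{\tau,\beta^x_\gamma}$. On the left, by \eqref{eq_classes}, we get the contribution of the non-incoming walls to $b_\gamma(x)$. This is all of $b_\gamma(x)$, because $\gamma$ is not a multiple of any $s_i$.
\end{proof}

\begin{remark}
The hypothesis that $\psi$ has finite cokernel can be dropped. It was used only to know that $\psi(\delta)=0$ for $\delta\in\ker\omega_Q$. In general, let $\xi_\delta$ act by zero and put $a_\delta=0$ for such $\delta$. This is still an action, since $\omega_Q(\epsilon,\delta)=0$ as soon as one of $\delta$, $\epsilon$, $\delta+\epsilon$ lies in $\ker\omega_Q$, and the rest of the proof is unchanged. One may then use the seed with principal coefficients \cite{GHKK}, for which $\psi$ is the inclusion of $N_Q$ in $N_Q\oplus\Hom(N_Q,\ZZ)$. Here $\psi^\vee$ is surjective, so \eqref{eq_main} reaches every chamber of $\gamma^\perp$.
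\end{remark}

\section{Examples: the Kronecker quiver and a quiver with a loop}

These examples show that the denominator in \eqref{eq_main} and the convention \eqref{eq_loops} are forced.

\subsection{The Kronecker quiver}\label{sec_kronecker}
Let $Q$ have two arrows from $1$ to $2$. Being acyclic, it has trivial attractor invariants \cite[Thm 1.5]{Br}. Take $N=\ZZ^2$, $\omega=\det$, $e_1=(1,1)$ and $e_2=(-1,1)$. Then $\omega(e_1,e_2)=2$, and $v_1=(-1,1)$, $v_2=(-1,-1)$ are primitive. Let $\gamma=s_1+s_2$ and $x=(1,0)$, so that $|\gamma|=1$ and $|\psi(\gamma)|=2$.

The parameter $\theta=(1,-1)$ is $\gamma$-general, and the moduli space is $\PP^1$, so $\Om^{+,\theta}_\gamma=2$. There is a single wall type, with $u_\tau=(2,0)$ and $k_\tau=2$. By Theorem \ref{thm_main}, $N^{(X,D)}_{\tau,\beta^x_\gamma}=2$. With $|\gamma|$ as denominator, the right-hand side of \eqref{eq_main} would be $4$.

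The value of the GW invariant can be checked by hand. For surfaces it is the relative invariant of \cite{GPS}, see \cite[Ex.~3.14]{GS}. The rational curves in $X_\Sigma$ with contact orders $v_1$, $v_2$, $u_\tau$ at $\zeta=0,\infty,1$ are
\[
\zeta\longmapsto\big(\mu_1(\zeta-1)^2/\zeta\,,\ \mu_2\zeta\big)\,,\qquad\mu_1,\mu_2\in\CC^*\,.
\]
Passing through the points $H_1$ and $H_2$ prescribes $\mu_1\mu_2$ and $\mu_2/\mu_1$, which leaves exactly two curves.

More generally, if $d=2$ and $\omega$ is unimodular, then $k_\tau=|v_\gamma|=|\psi(\gamma)|$. So for $x\in\RR_{<0}v_\gamma$, formula \eqref{eq_main} becomes $\Om^{+,\theta}_\gamma=N^{(X,D)}_{\tau,\beta^x_\gamma}$. This applies to the local $\PP^2$ and cubic surface examples of \cite[\S4]{AB}.

\subsection{A quiver with a loop}\label{sec_loop}
Let $Q$ have one arrow from $1$ to $2$ and one loop at $1$, with $W=0$. A representation of dimension $(k,l)$ with $kl>0$ is destabilized near its attractor point by its subrepresentation of dimension $(0,l)$. In the remaining dimensions, stable representations exist only for $s_1$ and $s_2$, with moduli spaces $\mathbb A^1$ and a point. So the attractor invariants are trivial.

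For $\gamma=(2,1)$ and $\theta=(1,-2)$, a stable representation is an endomorphism of $\CC^2$ with a cyclic covector. The moduli space is $\mathbb A^2$, and $\Om^{+,\theta}_\gamma=1$. Deleting the loop makes this invariant vanish, but it does not change the compatible seeds. Hence no formula in terms of $(X,D)$ can hold for both quivers.

\begin{thebibliography}{99}

\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem{AP} S.~Alexandrov and B.~Pioline, \emph{Attractor flow trees, BPS indices and quivers}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem{A} H.~Arg\"uz, \emph{Mock modularity of log Gromov--Witten invariants: the mirror to $\PP^2$}, arXiv:2602.08153.

\bibitem{ABflow} H.~Arg\"uz and P.~Bousseau, \emph{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, Compos. Math. \textbf{158} (2022).

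\bibitem{ABcluster} H.~Arg\"uz and P.~Bousseau, \emph{Fock--Goncharov dual cluster varieties and Gross--Siebert mirrors}, J. Reine Angew. Math. \textbf{802} (2023).

\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \emph{Quivers and curves in higher dimension}, Trans. Amer. Math. Soc. \textbf{378} (2025), 389--420; arXiv:2308.07270, whose text and numbering we follow.

\bibitem{AG} H.~Arg\"uz and M.~Gross, \emph{The higher-dimensional tropical vertex}, Geom. Topol. \textbf{26} (2022); arXiv:2007.08347.

\bibitem{Bou} P.~Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. \textbf{24} (2020).

\bibitem{Br} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017); arXiv:1603.00416.

\bibitem{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

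\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{GP} M.~Gross and R.~Pandharipande, \emph{Quivers, curves, and the tropical vertex}, Port. Math. \textbf{67} (2010).

\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010).

\bibitem{GS} M.~Gross and B.~Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. \textbf{229} (2022).

\bibitem{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem{KS08} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{KS14} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in: Homological mirror symmetry and tropical geometry, Springer, 2014.

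\bibitem{MP} S.~Mozgovoy and B.~Pioline, \emph{Attractor invariants, brane tilings and crystals}, Ann. Inst. Fourier \textbf{75} (2025), 1331--1414.

\bibitem{RW} M.~Reineke and T.~Weist, \emph{Refined GW/Kronecker correspondence}, Math. Ann. \textbf{355} (2013).

\end{thebibliography}

\end{document}
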